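\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\jy}{\langle y\rangle}

\title[A semilinear form of a degenerate KdV equation]{A short proof of existence and uniqueness for a quasilinear KdV equation with degenerate dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain, Harrop-Griffiths and Marzuola constructed unique local solutions of a quasilinear KdV equation whose dispersion vanishes with the solution. We give a shorter proof of their theorem. A hodograph transformation turns the equation into the Airy equation with a transport term, and one energy identity then gives a lifespan that survives the degenerate limit. The argument needs slightly less of the data and gives uniqueness in a larger class.
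\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
This article concerns the Cauchy problem
\begin{equation}\label{QdV}
\begin{cases}
u_t+\left(u(uu_x)_x+\mu u^3\right)_x=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
on the real line, with $\mu\in\{-1,0,1\}$. The equation belongs to a Hamiltonian family proposed by Cooper, Shepard and Sodano~\cite{CSS}, following the discovery of compactly supported traveling waves by Rosenau and Hyman~\cite{RH}. It is a continuity equation,
\begin{equation}\label{transport}
u_t+(bu)_x=0,\qquad b=\tfrac12(u^2)_{xx}+\mu u^2 .
\end{equation}

\subsection{Degenerate dispersive equations}
The coefficient of $u_{xxx}$ in \eqref{QdV} is $u^2$. Quasilinear KdV equations whose leading coefficient stays away from zero have a well-developed local theory, based on gauged energy estimates \cite{CKS,Akh,Mie,AAW}. When the coefficient vanishes, closely related equations are ill-posed in Sobolev spaces \cite{ASWY,JO}.

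Germain, Harrop-Griffiths and Marzuola~\cite{GHM} showed that \eqref{QdV} can nevertheless be solved for a class of degenerate data, including compactly supported ones. They pass to Lagrangian coordinates and solve the resulting quasilinear equation in weighted spaces. This takes weighted bounds for a parabolic regularization, weighted multilinear estimates, a solution-dependent gauge for each derivative, and a further approximation argument for continuity in time. We know of no other proof of their theorem. Our purpose is to give one that uses none of these steps.

\subsection{Degenerate initial data}\label{sect:Data}
Let $u_0\ge0$. Suppose that $\rho=u_0^2\in C^3(\R)$ is bounded and that $I=\{\rho>0\}$ is an interval $(x_-,x_+)$, which we translate so that it contains $0$. At a finite endpoint Taylor's theorem gives $\rho=o(|x-x_\pm|^3)$, which is the subcritical decay condition of~\cite{GHM}. Therefore
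\begin{equation}\label{COV}
y(x)=\int_0^x\rho(s)^{-\frac13}\,ds
\end{equation}
is a diffeomorphism from $I$ onto $\R$. We regard $\rho$ and $F=(\frac12\rho_{xx}+\mu\rho)_x$ as functions of $y$. Fix an integer $K\ge0$ and set
\[
\cA=\{(k,n)\in\mathbb Z^2:\ 0\le k\le K,\ \ 0\le n\le 2(K-k)+4\}.
\]
With $\jy=(1+y^2)^{1/2}$, and $J$ ranging over intervals of length one, our assumptions are
\begin{gather}
\inf_{y\in\R}\ \jy^K\rho^{\frac56}>0,\label{H1}\\
\sup_J\left\|\partial_y^n\rho/\rho\right\|_{L^2(J)}<\infty\qquad\text{for }1\le n\le 2K+7,\label{H2}\\
\jy^k\partial_y^n(\rho^{\frac56}F)\in L^2(\R)\qquad\text{for }(k,n)\in\cA.\label{H3}
\end{gather}

\subsection{Hydrodynamic solutions and the main result}
We use the notion of solution from~\cite{GHM}, and write $C^k_b=C^k\cap W^{k,\infty}$.

\begin{df}
A \emph{hydrodynamic solution} on $[0,T]$ is a function $u\ge0$ with $u\in C^1([0,T]\times\R)$ and $u^2\in C([0,T];C^3(\R))$ that satisfies \eqref{transport} pointwise.
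\end{df}

\begin{thm}\label{thm:Unique}
Let $u_0\ge0$ be such that $u_0^{2/3}$ is Lipschitz. Then \eqref{QdV} has at most one hydrodynamic solution on $[0,T]$ with
\begin{equation}\label{class}
\sup_{0\le t\le T}\|u(t)^2\|_{W^{3,\infty}}<\infty .
\end{equation}
If $u_0$ has compact support, every hydrodynamic solution satisfies \eqref{class}.
\end{thm}

\begin{thm}\label{thm:Main}
Let $u_0$ be as in Section~\ref{sect:Data} and satisfy \eqref{H1}--\eqref{H3}. Then for some $T>0$ the problem \eqref{QdV} has a hydrodynamic solution with $u^2\in C([0,T];C^3_b(\R))$. It is the only hydrodynamic solution that satisfies \eqref{class}.
\end{thm}

\begin{rem}
Theorem~\ref{thm:Main} contains the main result \cite[Theorem~4.1]{GHM}. The hypotheses there are the same, except that \eqref{H2} is required with $L^2(\R)$ in place of $L^2(J)$. The local version also admits smooth, compactly supported perturbations of a positive periodic traveling wave, provided they remain positive.
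\end{rem}

\begin{rem}
Uniqueness in \cite{GHM} is established, in Theorem~1.4 there, among solutions with $u^2\in C([0,T];C^3_b)$ and $u^{4/3}\in C([0,T];C^2_b)$. Theorem~\ref{thm:Unique} contains that result, because a non-negative $C^2_b$ function has a Lipschitz square root~\cite{Gla}. For the data of \cite{GHM} our solution lies in this smaller class too; see Remark~\ref{rem:43}.
\end{rem}

\subsection{Strategy of the proof}
Existence is proved in three steps.

\medskip
\noindent\underline{A semilinear equation.}
We use the coordinate $dy=u^{-2/3}dx$ at every time, rather than only at $t=0$. For the unknown $\phi=u^{5/3}$ the equation becomes
\begin{equation}\label{phi}
\phi_t+\phi_{yyy}+(\beta\phi)_y=0,\qquad
\beta=\frac52\mu\phi^{\frac45}+\frac8{25}\int_0^y\Big(\frac{\phi_y}{\phi}\Big)^3dy'.
\end{equation}
The dispersion is now constant and $\phi_{yy}$ does not appear. If $\phi$ is bounded below, the ordinary energy method solves \eqref{phi}.

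\medskip
\noindent\underline{A uniform lifespan.}
The function $g=\frac53u^{5/3}b_x$, whose initial value is controlled by \eqref{H3}, satisfies $g_t+g_{yyy}+Ag_y+Bg=0$. One integration by parts bounds its weighted norms. These norms in turn control $\phi$ and $\phi_y/\phi$ along particle paths. The resulting lifespan does not depend on $\inf\phi$.

\medskip
\noindent\underline{The degenerate limit.}
We make the datum constant outside a long interval. We cut at points where $\phi$ is as small as it has been so far, and stop the growth of the weight accordingly, so that the cut has bounded cost. The Arzel\`a--Ascoli theorem, applied in the original variables, then produces the solution.

\medskip
Several ingredients are borrowed. The coordinate \eqref{COV}, the factor $\rho^{5/6}$, the index set $\cA$ and the weight $u^{-4/3}$ in the uniqueness proof come from~\cite{GHM}. The exchange of one power of $y$ for two derivatives goes back to Kato~\cite{Kato}. Hodograph transformations to semilinear form are classical in the study of integrable equations; see Clarkson, Fokas and Ablowitz~\cite{CFA}. The closest precedent for our first step is the work of Harrop-Griffiths and Marzuola~\cite{HM}, who used such a transformation, together with a logarithmic derivative of the solution, to solve a degenerate Schr\"odinger equation in analytic spaces. What we add is the use of \eqref{phi} and of the equation for $g$, the truncation, and the observation that the pointwise bounds needed for uniqueness hold automatically.

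\section{Some technical estimates}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may always depend on $K$.

\subsection{Function spaces}
Given $\ell_\pm\in[1,\infty)$, let $\tilde\omega(y)=\min(1+|y|,\ell_\pm)$ for $\pm y\ge0$. The \emph{truncated weight} $\omega$ with levels $\ell_\pm$ is the convolution of $\tilde\omega$ with a fixed smooth probability density supported in $[-1,1]$. It is bounded, $\omega\geq1$, and
\begin{equation}\label{weight}
\omega\approx\tilde\omega,\qquad |\omega'|+|\omega''|+|\omega'''|\lesssim\frac{\omega}{\jy}\lesssim1,
\end{equation}
with constants independent of $\ell_\pm$. Indeed, $\tilde\omega\ge1$ is $1$-Lipschitz, and the derivatives of $\omega$ vanish except within distance $1$ of the set where $\tilde\omega=1+|y|$. In particular the values of $\omega$ on any unit interval are comparable. We define
\[
\|f\|_\omega^2=\sum_{(k,n)\in\cA}\|\omega^k\partial_y^nf\|_{L^2}^2 .
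\]
By Sobolev embedding,
\begin{equation}\label{Sobolev}
\|\omega^K\partial_y^jf\|_{L^2\cap L^\infty}\lesssim\|f\|_\omega\qquad\text{for }0\le j\le3.
\end{equation}

\subsection{Product laws}
Let $J$ be a unit interval or $\R$. The Gagliardo--Nirenberg inequality~\cite{Nir} states that $\|\partial^jf\|_{L^{2n/j}(J)}\lesssim\|f\|_{L^\infty(J)}^{1-j/n}\|f\|_{H^n(J)}^{j/n}$ for $0\le j\le n$, $n\ge1$. With H\"older's inequality it gives the familiar bound
\begin{equation}\label{Moser}
\Big\|\prod_{i=1}^M\partial^{j_i}f\Big\|_{L^2(J)}\lesssim\|f\|_{L^\infty(J)}^{M-1}\|f\|_{H^n(J)}
\qquad\text{if }M\ge1,\ \ \sum_i j_i\le n.
\end{equation}

\subsection{Linear estimates}
Suppose that $h\in C^1([0,T];H^3)$ solves $h_t+h_{yyy}+Ah_y=H$, with $A$ and $A_y$ bounded, and let $m=m(y)\in C^3_b$. Integration by parts gives
\begin{equation}\label{energy}
\frac d{dt}\int mh^2\,dy=\int 3m'hh_{yy}+\left((mA)_y-\tfrac12m'''\right)h^2+2mhH\,dy .
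\end{equation}

\section{Local existence for $\phi$}

\subsection{Reformulating the problem}
Let $\kappa=\frac8{25}$. To a positive function $\phi(y)$ we associate $\beta$ as in \eqref{phi}, and
\[
p=\frac{\phi_y}{\phi},\qquad \sigma=\mu\phi^{\frac45},\qquad c=\frac{\phi_{yy}}\phi+\beta,\qquad r=c_y,\qquad g=\phi r .
\]
Since $\phi_{yy}/\phi=p_y+p^2$, we have
\begin{equation}\label{r}
r=p_{yy}+2pp_y+\kappa p^3+2\sigma p .
\end{equation}
The equation \eqref{phi} reads $\phi_t+(c\phi)_y=0$, that is,
\begin{equation}\label{Dphi}
D\phi=-r\phi,\qquad\text{where }D=\partial_t+c\,\partial_y .
\end{equation}

We call $\phi$ \emph{regular} if it lies between two positive constants and $\phi_y\in H^n$ for all $n$. A \emph{regular solution} of \eqref{phi} is one that is regular at each time and has $\phi-\phi(0)\in C^1_tH^n_y$ for all $n$. By the equation, it is smooth in $(t,y)$. The next two lemmas are applications of the chain rule, carried out in Appendix~\ref{app}.

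\begin{lem}\label{lem:COV}
\textup{(a)} Let $\phi\in C^3$ be positive. Set $a=\phi^{2/5}$, $u=\phi^{3/5}$, $w=u^2=a^3$, and let $x$ be a coordinate with $dx=a\,dy$. Then, with $b=\frac12w_{xx}+\mu w$,
\begin{equation}\label{dictionary}
w_x=\tfrac65a^2p,\qquad w_{xx}=\tfrac65a\left(p_y+\tfrac45p^2\right),\qquad b_x=\tfrac35r .
\end{equation}

\textup{(b)} Let $\phi$ be a regular solution. There are diffeomorphisms $x=X(t,y)$ of $\R$, with $X_y=a$ and $X(0,0)=0$, under which $D$ becomes $\partial_t+b\,\partial_x$ and $u=\phi^{3/5}$ becomes a smooth positive solution of \eqref{transport}.
\end{lem}

\begin{lem}\label{lem:g}
A regular solution satisfies
\begin{gather}
Dp=-r_y-pr,\qquad Dp_y=-r_{yy}-pr_y-2p_yr,\label{Dp}\\
Dr+r_{yyy}+3pr_{yy}+\left(5p_y+\tfrac{74}{25}p^2+2\sigma\right)r_y+\left(3r-\tfrac{12}5\sigma p\right)r=0,\label{Dr}\\
g_t+g_{yyy}+Ag_y+Bg=0,\label{g}
\end{gather}
where $A=c+2p_y-\frac1{25}p^2+2\sigma$ and $B=3r-3pp_y-\frac{16}{25}p^3-\frac{12}5\sigma p$.
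\end{lem}

\subsection{Existence of regular solutions}
For regular data the standard energy method applies. We include the argument for completeness. Let $\Lambda(\phi)=\|\phi\|_{W^{2,\infty}}+\|1/\phi\|_{L^\infty}$.

\begin{lem}\label{lem:Local}
For every regular $\phi_0$ there is a regular solution of \eqref{phi} with $\phi(0)=\phi_0$ on an interval $[0,T_*)$, where either $T_*=\infty$ or $\Lambda(\phi(t))$ is unbounded on $[0,T_*)$.
\end{lem}

\begin{proof}
We have $(\beta\phi)_y=\beta\phi_y+\kappa\phi^{-2}\phi_y^3+2\sigma\phi_y$. Hence, for $n\ge1$,
\[
\partial_y^{n+1}(\beta\phi)=V\partial_y^{n+1}\phi+G_n,\qquad V=\beta+3\kappa p^2+2\sigma,
\]
where $G_n$ is a linear combination of terms $\phi^\gamma\prod_{i=1}^M\partial_y^{j_i}\phi$ with $M\ge1$, $1\le j_i\le n$ and $\sum(j_i-1)\le n$. Each such term has $L^2$ norm at most $C_n(\Lambda)\|\phi_y\|_{H^{n-1}}$. This is clear if at most one $j_i$ exceeds $1$. Otherwise $\sum_{j_i\ge2}(j_i-2)\le n-2$, and we apply \eqref{Moser} to $\phi_{yy}$. As $|V_y|\le C(\Lambda)$, an integration by parts gives
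\begin{equation}\label{tame}
\Big|\int\partial_y^n\phi\;\partial_y^{n+1}(\beta\phi)\,dy\Big|\le C_n(\Lambda)\|\phi_y\|_{H^{n-1}}^2 .
\end{equation}

Choose $L$ with $L^{-1}\le\phi_0\le L$ and $\|\phi_0'\|_{H^3}\le L$. Let $P_N$ be the orthogonal projection to frequencies $|\xi|\le N$. Let $\phi_{0,N}=N\eta(N\cdot)*\phi_0$, where $\eta$ is a Schwartz probability density with $\hat\eta$ supported in $[-1,1]$. The problem
\[
\phi_t+\phi_{yyy}+P_N(\beta\phi)_y=0,\qquad\phi(0)=\phi_{0,N},
\]
is a locally Lipschitz ODE for $\phi-\phi_{0,N}\in P_NL^2$, on the open set where $\inf\phi>0$. Since $P_N\phi_y=\phi_y$, the bound \eqref{tame} yields
\begin{equation}\label{tame2}
\frac d{dt}\|\phi_y\|_{H^n}^2\le C_n(\Lambda)\|\phi_y\|_{H^n}^2\qquad\text{for all }n\ge0 .
\end{equation}
As long as $(2L)^{-1}\le\phi\le2L$ and $\|\phi_y\|_{H^3}\le2L$, both $\Lambda$ and $\|\phi_t\|_{H^1}$ are at most $C(L)$. These inequalities therefore persist up to a time $\tau(L)>0$ independent of $N$. By \eqref{tame2}, $\phi-\phi_{0,N}$ is bounded in $C^1([0,\tau];H^n)$ for each $n$.

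A subsequence thus converges locally uniformly, with all its $y$-derivatives. So does $\beta$, while $(1-P_N)(\beta\phi)_y\to0$ in every $H^n$. The limit solves \eqref{phi}, and $\phi-\phi_0$ is Lipschitz in time with values in every $H^n$. By the equation it is then $C^1$.

We now restart from time $\tau$, and repeat. Regular solutions also satisfy \eqref{tame2}. So if $\Lambda$ stays bounded on a finite time interval, one value of $L$ serves throughout it, and the solution continues past its end.
\end{proof}

\subsection{Uniform bounds}
For a truncated weight $\omega$ we define
\[
E_\omega(\phi)=\|\phi\|_{L^\infty}+\|\omega^{-K}\phi^{-1}\|_{L^\infty}+\|p\|_{L^\infty}+\|g\|_\omega^2 .
\]
The following is the main estimate of the paper.

\begin{prop}\label{prop:Uniform}
Let $\phi_0$ be regular with $E_\omega(\phi_0)\le L$. Then the solution of Lemma~\ref{lem:Local} exists on an interval $[0,T]$, on which
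\begin{equation}\label{uniform}
\|\phi\|_{L^\infty}+\|p\|_{W^{2,\infty}}+\|r\|_{W^{3,\infty}}+\|r\|_{H^1}\le C .
\end{equation}
Here $T>0$ and $C$ depend only on $L$ and $K$.
\end{prop}

\begin{proof}
We work on a time interval, starting at $0$, on which $E_\omega(\phi(t))\le L+1$. Implicit constants depend only on $L$ and $K$.

\medskip
\noindent\underline{Pointwise bounds.}
Let $r_j=\phi^{-1}\partial_y^jg$, so that $r_0=r$. Since $\phi^{-1}\lesssim\omega^K$, the estimate \eqref{Sobolev} bounds $r_0,\dots,r_3$ in $L^2\cap L^\infty$. By \eqref{r}, the function $p_y+p^2$ has bounded derivative. Its mean over any unit interval is bounded because $p$ is. Hence $|p_y|\lesssim1$. It follows that $|c(t,0)|\lesssim1$, and since $c_y=r$,
\begin{equation}\label{c}
|c|+|A|\lesssim\jy .
\end{equation}

Say that an expression has \emph{order $n$} if it is a finite sum of terms
\[
Q(\sigma,p,p_y)\,r_{j_1}\cdots r_{j_M},\qquad M\ge0,\quad j_1+\dots+j_M\le n,
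\]
with $Q$ a polynomial. The identities
\[
\sigma_y=\tfrac45\sigma p,\qquad p_{yy}=r_0-2pp_y-\kappa p^3-2\sigma p,\qquad \partial_yr_j=r_{j+1}-pr_j
\]
show that the derivative of an expression of order $n$ has order $n+1$. They also show that $p_{yy}$, $A_y$ and $B$ have order $0$. Expressions of order $3$ are bounded and $r_y=r_1-pr_0$, so \eqref{uniform} holds on our time interval.

\medskip
\noindent\underline{The first three terms of $E_\omega$.}
By \eqref{weight} and \eqref{c}, $D\log\omega=c\,\omega'/\omega$ is bounded. Together with \eqref{Dphi} and \eqref{Dp}, this gives
\[
|D\phi|+|D(\omega^{-K}\phi^{-1})|+|Dp|\lesssim1 .
\]
We integrate along the flow of the Lipschitz vector field $c$, and find that these three terms of $E_\omega$ increase by $O(t)$ at most.

\medskip
\noindent\underline{The last term of $E_\omega$.}
Let $(k,n)\in\cA$ and $h=\partial_y^ng$. By \eqref{g}, $h_t+h_{yyy}+Ah_y=H$, where
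\[
H=-\partial_y^n(Bg)-\sum_{i=1}^n\binom ni\,\partial_y^{i-1}(A_y)\,\partial_y^{n-i+1}g .
\]
Because $A_y$ and $B$ have order $0$, $H$ is a sum of terms
\[
Q(\sigma,p,p_y)\,\phi^{1-M}\prod_{i=1}^M\partial_y^{j_i}g,\qquad M\ge1,\quad\sum_ij_i\le n .
\]
On a unit interval $J$ the values of $\phi$ are comparable, since $p$ is bounded. Moreover $|g|\lesssim\phi$. Thus \eqref{Moser} gives $\|H\|_{L^2(J)}\lesssim\|g\|_{H^n(J)}$. The values of $\omega$ on $J$ are comparable as well, so summing over a partition of $\R$ we obtain
\[
\|\omega^kH\|_{L^2}\lesssim\|g\|_\omega .
\]
Now apply \eqref{energy} with $m=\omega^{2k}$. By \eqref{weight} and \eqref{c}, $|(mA)_y|+|m'''|\lesssim m$. The term $3m'hh_{yy}$ vanishes if $k=0$. If $k\ge1$, then $(k-1,n+2)\in\cA$, so
\[
\int|m'hh_{yy}|\,dy\lesssim\|\omega^kh\|_{L^2}\|\omega^{k-1}h_{yy}\|_{L^2}\le\|g\|_\omega^2 .
\]
Therefore $\frac d{dt}\|g\|_\omega^2\lesssim\|g\|_\omega^2\lesssim1$.

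\medskip
\noindent\underline{Conclusion.}
We have shown that $E_\omega(\phi(t))\le L+C_1t$ as long as $E_\omega\le L+1$, with $C_1=C_1(L,K)$. Let $T=1/(2C_1)$. Since $E_\omega(\phi(t))$ is continuous, it is at most $L+1$ on $[0,T]\cap[0,T_*)$. There $\Lambda$ is bounded, by \eqref{uniform} and because $\omega$ is bounded. Lemma~\ref{lem:Local} now gives $T_*>T$.
\end{proof}

\section{Existence and uniqueness of solutions to \eqref{QdV}}

\subsection{Existence}\label{sect:Existence}
Let $\rho$ be as in Theorem~\ref{thm:Main}, and set $\phi_0=\rho^{5/6}$, as a function of the variable \eqref{COV}. Constants may depend on $\rho$, but not on the index $j$ below. By Lemma~\ref{lem:COV}(a), the function $g$ associated with $\phi_0$ is $\frac53\rho^{5/6}F$.

The case $n=1$ of \eqref{H2} shows that the values of $\rho$ on a unit interval $J$ are comparable. By \eqref{H2}, $\rho/\rho(z)$ is then bounded in $H^{2K+7}(J)$ for $z\in J$. Hence
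\begin{equation}\label{local}
\phi_0\approx\phi_0(z)\ \text{ on }J,\qquad\|\phi_0\|_{H^{2K+7}(J)}\lesssim\phi_0(z)\qquad(z\in J).
\end{equation}
In particular $\phi_0'/\phi_0$ is bounded.

\begin{lem}\label{lem:Approx}
There are regular functions $\phi_0^j$ and truncated weights $\omega_j$ such that $\phi_0^j\to\phi_0$ locally uniformly and $E_{\omega_j}(\phi_0^j)\lesssim1$.
\end{lem}

\begin{proof}
If $\inf_{y\ge0}\phi_0>0$, let $R_+=j$. Otherwise let $R_+$ be a minimum point of $\phi_0$ on $[0,j]$. Define $R_-\leq 0$ in the same way, and put $\lambda_\pm=\phi_0(R_\pm)$. In either case $R_\pm\to\pm\infty$ as $j\to\infty$, and
\begin{equation}\label{record}
\phi_0(y)\gtrsim\lambda_\pm\qquad\text{for $y$ between $0$ and $R_\pm$}.
\end{equation}
Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[R_-,R_+]$ and to $0$ outside $[R_--1,R_++1]$, with derivatives bounded independently of $j$. Set
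\[
\tilde\phi=\chi\phi_0+(1-\chi)\lambda_\pm\qquad\text{for }\pm y\ge0 .
\]
Let $\omega=\omega_j$ have levels $\ell_\pm=(\|\phi_0\|_{L^\infty}/\lambda_\pm)^{1/K}$, or $\ell_\pm=1$ if $K=0$. Then
\begin{equation}\label{omegaK}
\omega^{-K}\approx\max\left(\jy^{-K},\lambda_\pm\right)\qquad\text{for }\pm y\ge0 .
\end{equation}

We claim that $E_\omega(\tilde\phi)\lesssim1$. By \eqref{local}, $\tilde\phi$ and $\tilde\phi_y/\tilde\phi$ are bounded. On $[R_-,R_+]$ the bound $\tilde\phi\gtrsim\omega^{-K}$ follows from \eqref{H1}, \eqref{record} and \eqref{omegaK}. It also holds beyond $R_\pm$, where $\tilde\phi\approx\lambda_\pm\gtrsim\langle R_\pm\rangle^{-K}\ge\jy^{-K}$.

It remains to bound the function $\tilde g$ associated with $\tilde\phi$. On $[R_-,R_+]$ it equals $\frac53\rho^{5/6}F$, and we use \eqref{H3} and $\omega\lesssim\jy$. Outside $[R_--1,R_++1]$ it vanishes. On each of the two remaining unit intervals $J$, \eqref{local} shows that $\tilde\phi/\lambda_\pm$ is bounded below, and bounded in $H^{2K+7}(J)$. By \eqref{r}, $\|\tilde g\|_{H^{2K+4}(J)}\lesssim\lambda_\pm$. Since $\omega^K\lesssim1/\lambda_\pm$ by \eqref{omegaK}, the claim follows.

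Finally, $\tilde\phi$ is positive, and constant near $+\infty$ and near $-\infty$. Its mollifications are therefore regular, and their difference from $\tilde\phi$ tends to $0$ in $H^{2K+7}$. As $\omega$ is bounded, a sufficiently fine mollification serves as $\phi_0^j$.
\end{proof}

Proposition~\ref{prop:Uniform} gives regular solutions with data $\phi_0^j$ on a common interval $[0,T]$. Lemma~\ref{lem:COV}(b) turns them into smooth positive solutions $u^j$ of \eqref{transport}. The maps $X^j(0,y)=\int_0^y(\phi_0^j)^{2/5}$ converge locally uniformly to the inverse of \eqref{COV}. Hence $u^j(0)\to u_0$ locally uniformly on $I$.

We translate \eqref{uniform} to the variables $(t,x)$. By \eqref{dictionary}, $b/a$ is bounded, and by \eqref{Dr} so is $Dr$. The time derivative at fixed $x$ is $D-(b/a)\partial_y$, and $a\partial_x=\partial_y$. Consequently $w=(u^j)^2$ and $f=b_x=\frac35r$ satisfy
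\begin{gather}
w\lesssim1,\qquad|w_t|\lesssim w,\qquad|w_x|\lesssim w^{\frac23},\qquad|w_{xx}|\lesssim w^{\frac13},\label{wbounds}\\
|f|+|f_t|+w^{\frac13}|f_x|\lesssim1,\qquad\int f^2w^{-\frac13}\,dx\lesssim1,\label{fbounds}
\end{gather}
uniformly in $j$ and $t$. In particular $w(t,x)\approx w(0,x)$. Since $w_{xxx}=2f-2\mu w_x$, the function $w(t)$ is bounded in $W^{3,\infty}$. Interpolating with $|w_t|\lesssim1$, and using $|f_t|\lesssim1$ for the third derivative, we get
\begin{equation}\label{Holder}
\|w(t)-w(t')\|_{W^{3,\infty}}\lesssim|t-t'|^{\frac13}.
\end{equation}

Let $I'\subset I$ be a compact interval. On $[0,T]\times I'$ the functions $w$ are bounded below uniformly in $j$, so $w,w_x,w_{xx},w_{xxx}$ are equicontinuous there. Along a subsequence they converge locally uniformly on $[0,T]\times I$, and by the equation so does $w_t$. We call the limit $w$ again. Then $w\approx\rho$, and $u=\sqrt w$ is a $C^1$ solution of \eqref{transport} on $[0,T]\times I$ with $u(0)=u_0$. The bounds \eqref{wbounds}--\eqref{Holder} hold for the limit on $I$, with the derivatives of $f$ understood as Lipschitz bounds.

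We extend $u$ by zero outside $I$ and examine a finite endpoint. By \eqref{wbounds},
\[
|u|+|u_t|\lesssim\rho^{\frac12},\qquad|u_x|\lesssim\rho^{\frac16},\qquad|w_x|+|w_{xx}|\lesssim\rho^{\frac13},
\]
and all of these tend to $0$ there. By \eqref{fbounds}, $f(t,\cdot)$ is Lipschitz and square integrable as a function of the variable \eqref{COV}. It therefore tends to $0$ at the endpoint, and so does $w_{xxx}$. Thus $u\in C^1([0,T]\times\R)$ and $w(t)\in C^3_b(\R)$, and \eqref{transport} holds everywhere. By \eqref{Holder}, $w\in C([0,T];C^3_b)$. This proves the existence part of Theorem~\ref{thm:Main}.

\begin{rem}\label{rem:43}
If $\rho_y/\rho\in L^2(\R)$, as in~\cite{GHM}, then also $u^{4/3}\in C([0,T];C^2_b)$. Indeed, for fine enough mollifications the data of Lemma~\ref{lem:Approx} then have $\|p\|_{L^2}\lesssim1$. This bound persists on $[0,T]$, because \eqref{Dp} and \eqref{uniform} give
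\[
\frac d{dt}\int p^2\,dy=-\int2pr_y+rp^2\,dy\lesssim1+\int p^2\,dy .
\]
By \eqref{r}, $|p_{yy}|\lesssim|r|+|p|$, so $p$ is bounded in $H^2$. Using \eqref{Dp} again, we see that $(w^{2/3})_{xx}=\frac45(p_y+\frac25p^2)$ satisfies the bounds \eqref{fbounds}. Like $f$, its limit is Lipschitz in $t$ and vanishes at finite endpoints. Since $|(w^{2/3})_x|+|(w^{2/3})_t|\lesssim\rho^{1/3}$, the assertion follows as above.
\end{rem}

\subsection{Uniqueness}
We turn to Theorem~\ref{thm:Unique}. If $u$ is a hydrodynamic solution, then $w=u^2$ solves
\begin{equation}\label{w}
w_t+ww_{xxx}+\tfrac12w_xw_{xx}+3\mu ww_x=0 .
\end{equation}
Constants may now depend on $T$ and on the solutions considered.

\medskip
\noindent\underline{Every solution with \eqref{class} satisfies \eqref{wbounds}.}
The field $b$ is bounded and Lipschitz in $x$. Its flow $\Xi(t,\cdot)$ is therefore a bi-Lipschitz map of $\R$, and \eqref{transport} gives $u(t,\Xi(t,x))\approx u_0(x)$. As $u_0^{2/3}$ is Lipschitz, we deduce
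\[
w(t,x')^{\frac13}\lesssim w(t,x)^{\frac13}+|x-x'| .
\]
For any $\ell>w(t,x)^{1/3}$, the function $z\mapsto\ell^{-3}w(t,x+\ell z)$ is thus $O(1)$ on $[-1,1]$. So is its third derivative, and hence so are its first two. This says that $|w_x|\lesssim\ell^2$ and $|w_{xx}|\lesssim\ell$ at $(t,x)$. We let $\ell$ decrease to $w(t,x)^{1/3}$, and then obtain $|w_t|\lesssim w$ from \eqref{w}.

\medskip
\noindent\underline{The difference of two solutions.}
Let $w_1,w_2$ come from two such solutions with the same datum. For $0<\epsilon\le1$ set $v=w_1-w_2$ and $s=\frac12(w_1+w_2)+\epsilon$. Because \eqref{w} is quadratic,
\[
v_t+sv_{xxx}+\tfrac12s_xv_{xx}+\left(\tfrac12s_{xx}+3\mu s\right)v_x+(s_{xxx}+3\mu s_x)v=\epsilon(v_{xxx}+3\mu v_x).
\]
Let $\zeta(x)=1/\cosh(x/R)$ with $R\ge1$, and let $m=\zeta s^{-2/3}$. Integrating by parts,
\[
\frac d{dt}\int mv^2\,dx=\int\big(ms_x-3(ms)_x\big)v_x^2+\Gamma v^2+2\epsilon\,mv(v_{xxx}+3\mu v_x)\,dx,
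\]
where
\[
\Gamma=m_t+(ms)_{xxx}-\tfrac12(ms_x)_{xx}+\left(m\left(\tfrac12s_{xx}+3\mu s\right)\right)_x-2m(s_{xxx}+3\mu s_x).
\]
The coefficient of $v_x^2$ equals $-3\zeta's^{1/3}=O(\zeta/R)$. By \eqref{wbounds} and \eqref{class} we have $s\lesssim1$, $|s_t|\lesssim s$ and $|\partial_x^is|\lesssim s^{1-i/3}$ for $i\le3$. Hence $|\partial_x^im|\lesssim ms^{-i/3}$ for $i\le3$, and $|\Gamma|\lesssim m$. Since $|v|\le2s$, the last term integrates to $O(\epsilon R)$. All these constants are independent of $\epsilon$ and $R$.

We apply Gronwall's inequality, use $m\gtrsim\zeta$, and let $\epsilon\to0$. This gives
\[
S:=\sup_t\int\zeta v^2\,dx\lesssim\frac1R\sup_t\int\zeta v_x^2\,dx .
\]
On the other hand, $v_x$ and $v_{xx}$ are bounded, so
\[
\int\zeta v_x^2\,dx=-\int v\,(\zeta v_x)_x\,dx\lesssim\int\zeta|v|\,dx\lesssim(RS)^{\frac12}.
\]
As $S$ is finite, it follows that $S\lesssim1/R$. Letting $R\to\infty$ we find $v=0$.

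\medskip
\noindent\underline{Compactly supported data.}
Let $u$ be any hydrodynamic solution, and suppose that $u(t_0)=0$ on a bounded open interval $J$. The field $b$ is locally Lipschitz in $x$, so its trajectories starting from $J$ at time $t_0$ exist for a common short time. By \eqref{transport}, $u$ vanishes along them. At each time they fill an open interval, so $b$ vanishes along them too, and they do not move. Thus $u=0$ on $J$ for a short time after $t_0$, and by continuation up to time $T$. It follows that $u(t)$ is supported in $\operatorname{supp}u_0$ for all $t$. If this set is compact, \eqref{class} holds by continuity. Theorem~\ref{thm:Unique} is proved.

\medskip
For the data of Theorem~\ref{thm:Main}, the function $u_0^{2/3}=\rho^{1/3}$ is continuous and vanishes outside $I$. On $I$ its $x$-derivative is $\frac25\phi_0'/\phi_0$, which is bounded by \eqref{local}. So it is Lipschitz, and Theorem~\ref{thm:Unique} completes the proof of Theorem~\ref{thm:Main}.\qed

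\appendix
\section{Coordinate changes}\label{app}

\subsection{The equation for $u$: proof of Lemma~\ref{lem:COV}}
We have $\partial_x=a^{-1}\partial_y$ and $a_y=\frac25pa$. Differentiating $w=a^3$ three times gives
\[
w_x=\tfrac65a^2p,\qquad w_{xx}=\tfrac65a\left(p_y+\tfrac45p^2\right),\qquad w_{xxx}=\tfrac65\left(p_{yy}+2pp_y+\kappa p^3\right).
\]
Since $\sigma=\mu a^2$, comparison with \eqref{r} shows that $b_x=\frac12w_{xxx}+\mu w_x=\frac35r$. This proves (a).

For (b), these formulas express $b$ as a function of $(t,y)$, with $b_y=\frac35ar$. By \eqref{Dphi},
\[
a_t=-\tfrac25ar-ca_y=(b-ca)_y .
\]
Hence there is a function $X$ with $X_y=a$, $X_t=b-ca$ and $X(0,0)=0$. As $a$ is bounded below, $X(t,\cdot)$ is a diffeomorphism of $\R$. We have $DX=b$, so $D=\partial_t+b\,\partial_x$ in the variables $(t,x)$. Finally $Du=-\frac35ru=-b_xu$, which is \eqref{transport}.\qed

\subsection{The equation for $g$: proof of Lemma~\ref{lem:g}}
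We have $D\log\phi=-r$ and $D\sigma=-\frac45r\sigma$. Repeated use of $D\partial_y=\partial_yD-r\partial_y$ gives \eqref{Dp}, and then
\[
Dp_{yy}=-r_{yyy}-pr_{yy}-3p_yr_y-3p_{yy}r .
\]
By \eqref{r},
\[
Dr=Dp_{yy}+2p\,Dp_y+(2p_y+3\kappa p^2+2\sigma)Dp+2p\,D\sigma .
\]
Substitution yields \eqref{Dr}; for the coefficient of $r$ we use
\[
3p_{yy}+6pp_y+3\kappa p^3+\tfrac{18}5\sigma p=3r-\tfrac{12}5\sigma p .
\]
Now multiply \eqref{Dr} by $\phi$ and insert
\begin{gather*}
\phi\,Dr=Dg+rg,\qquad\phi r_y=g_y-pg,\\
\phi(r_{yyy}+3pr_{yy})=g_{yyy}-3(p_y+p^2)\phi r_y-(p_{yy}+3pp_y+p^3)g .
\end{gather*}
The result is
\[
Dg+g_{yyy}+\left(2p_y-\tfrac1{25}p^2+2\sigma\right)(g_y-pg)+\left(4r-\tfrac{12}5\sigma p-p_{yy}-3pp_y-p^3\right)g=0 .
\]
Eliminating $p_{yy}$ by \eqref{r} gives \eqref{g}.\qed

\begin{thebibliography}{99}

\bibitem{Akh} T.~Akhunov, \emph{Local well-posedness of quasi-linear systems generalizing KdV}, Commun. Pure Appl. Anal. 12 (2013); arXiv:1110.4131.

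\bibitem{AAW} T.~Akhunov, D.~M. Ambrose and J.~D. Wright, \emph{Well-posedness of fully nonlinear KdV-type evolution equations}, Nonlinearity 32 (2019); arXiv:1810.05117.

\bibitem{ASWY} D.~M. Ambrose, G.~Simpson, J.~D. Wright and D.~G. Yang, \emph{Ill-posedness of degenerate dispersive equations}, Nonlinearity 25 (2012), 2655--2680.

\bibitem{CFA} P.~A. Clarkson, A.~S. Fokas and M.~J. Ablowitz, \emph{Hodograph transformations of linearizable partial differential equations}, SIAM J. Appl. Math. 49 (1989), 1188--1209.

\bibitem{CSS} F.~Cooper, H.~Shepard and P.~Sodano, \emph{Solitary waves in a class of generalized Korteweg--de Vries equations}, Phys. Rev. E 48 (1993), 4027--4032.

\bibitem{CKS} W.~Craig, T.~Kappeler and W.~Strauss, \emph{Gain of regularity for equations of KdV type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 147--186.

\bibitem{GHM} P.~Germain, B.~Harrop-Griffiths and J.~L. Marzuola, \emph{Existence and uniqueness of solutions for a quasilinear KdV equation with degenerate dispersion}, Comm. Pure Appl. Math. 72 (2019), 2449--2484. Theorem numbers refer to arXiv:1801.00420.

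\bibitem{Gla} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem{HM} B.~Harrop-Griffiths and J.~L. Marzuola, \emph{Local well-posedness for a quasilinear Schr\"odinger equation with degenerate dispersion}, arXiv:2004.04134.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition}, arXiv:2308.15408.

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{Mie} C.~Mietka, \emph{On the well-posedness of a quasi-linear Korteweg--de Vries equation}, Ann. Math. Blaise Pascal 24 (2017), 83--114.

\bibitem{Nir} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

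\bibitem{RH} P.~Rosenau and J.~M. Hyman, \emph{Compactons: solitons with finite wavelength}, Phys. Rev. Lett. 70 (1993), 564--567.

\end{thebibliography}

\end{document}
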